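\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,bm,slashed}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Baryon form factors at all spacelike momenta from the three-quark Faddeev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Form factor calculations with the covariant three-quark Faddeev equation end at a finite momentum transfer, where singularities of the quark propagator enter the integration domain. We show how to lift this restriction by writing the equation and the current in Euclidean time and spatial momentum. We consider an ultraviolet-regularised rainbow-ladder kernel whose quark propagator and two-quark scattering matrix are regular in the half-planes $\re p^2>-\mu_0^2$ and $\re p_d^2>-4\mu_0^2$, respectively. We prove that every baryon of mass $M<3\mu_0$ then solves the equation in every moving frame, that its current matrix element converges absolutely for all spacelike $Q^2$, and that it is the analytic continuation of the usual low-$Q^2$ expression. Complex conjugate poles are allowed, and no residues, diquark approximation or extrapolation are needed. If the input is only known to be regular inside a hyperbola, we obtain an explicit finite range in $Q^2$.
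\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Electromagnetic form factors are among our most direct sources of information on how quarks are bound in the nucleon. Their behaviour at large momentum transfer has been debated ever since polarisation experiments found that the proton's ratio $G_E/G_M$ falls with $Q^2$~\cite{Jones}. Whether it passes through zero will be decided in the region of $10$~GeV$^2$, where a theoretical description has to be both relativistic and nonperturbative.

The covariant three-quark Faddeev equation~\cite{EAKN,Eichmann11} meets both requirements. Eichmann, Sanchis-Alepuz, Williams, Alkofer and Fischer have reviewed the spectrum and form factors that follow from it~\cite{Review}. They also explain why the calculations end at finite $Q^2$. The loop integrals sample the quark propagator inside a parabola in the complex $p^2$ plane, which grows with $Q^2$ until it meets a singularity. If this happens when the apex is at $-m_P^2$, a baryon of mass $M$ is accessible for
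\begin{equation}\label{old}
  Q^2<4\,(9m_P^2-M^2)\,.
\end{equation}
The nucleon results in Ref.~\cite{Review} stop near $Q^2=8M^2$ for this reason. Recent three-body calculations with momentum-dependent interactions still reach the large-$Q^2$ region by extrapolation~\cite{Yao,Xu}.

Here we show that the limit can be removed altogether under assumptions that only concern one- and two-body quantities. The idea is simple. A fast baryon has a large energy, but its constituents then carry large spatial momenta, and their propagators decay correspondingly faster in Euclidean time. Real relative momenta make no use of this decay. The work lies in showing that it survives the infinite resummation of gluon exchanges, and that the outcome is the same analytic function of $Q^2$ as in the usual approach.

Our results are analytic and we present no numerical form factors. The assumptions are proved for a scalar model. For the effective interactions used in QCD they are only partly supported by existing calculations, and we will say what remains to be checked.

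In Sec.~\ref{sec:setup} we collect the equations, state the result and compare it with earlier methods. Sec.~\ref{sec:bse} constructs the Faddeev amplitude in a moving frame and Sec.~\ref{sec:current} the current. Applications follow in Sec.~\ref{sec:appl} and open questions in Sec.~\ref{sec:outlook}.

\section{Form factors in the three-body approach}\label{sec:setup}

\subsection{Basic equations}

\paragraph{Faddeev equation.}
We use Euclidean momenta $p=(\bm p,p^4)$ and write $\int_k=\int d^4k/(2\pi)^4$ and $\int_{\bm k}=\int d^3k/(2\pi)^3$. The quark propagator and the rainbow-ladder kernel are
\begin{equation}
  S(p)=-i\slashed p\,\sigma_v(p^2)+\sigma_s(p^2)\,,\qquad
  K(k)\propto\frac{\alpha(k^2)}{k^2}\Big(\delta^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)\gamma^\mu\otimes\gamma^\nu .
\end{equation}
The amplitude $\Gamma(p_1,p_2,p_3)$ with total momentum $P$ satisfies $\Gamma=\sum_j\mc K_j\Gamma$, where $j$ labels the spectator:
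\begin{equation}\label{faddeev}
  (\mc K_3\Gamma)(p_1,p_2,p_3)=\int_k K(k)\,[S(p_1-k)\otimes S(p_2+k)]\,\Gamma(p_1-k,p_2+k,p_3)\,.
\end{equation}
By a baryon of mass $M>0$ we mean a solution at $P_0=(\bm 0,iM)$ that is square integrable over the real relative momenta $q_j=p_j-P/3$. No tensor decomposition will be needed, so its spin and parity are arbitrary.

\paragraph{Current matrix element.}
The quark-photon vertex $V^\mu(p)$, with incoming quark momentum $p$, solves
\begin{equation}\label{vertex}
  V^\mu=Z_2\,i\gamma^\mu+\mc L V^\mu,\qquad
  (\mc LV)(p)=\int_k K(k)\,S(p+Q-k)\,V(p-k)\,S(p-k)\,,
\end{equation}
where $K$ now carries the colour factor and index ordering of the $q\bar q$ channel. Apart from constant factors and permutations, the current is~\cite{Eichmann11,Review}
\begin{equation}\label{current}
  J^\mu=\int_{p_1}\!\int_{p_2}\bar\Gamma_f\,\big[S(p_1)\otimes S(p_2)\otimes S(p_3+Q)\,V^\mu(p_3)\,S(p_3)\big]\,(1-\mc K_3)\,\Gamma_i\,.
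\end{equation}
We work in the Breit frame, where $P_{f,i}=(\pm\bm Q/2,iE)$ and $E^2=M^2+Q^2/4$. Real relative momenta imply $\im p_j^4=E/3$, and the condition $E/3<m_P$ is Eq.~\eqref{old}.

\subsection{Analytic structure and kinematic range}

\paragraph{From parabolas to hyperbolas.}
For $0\le v<1$ and $\mu\ge0$ we define
\begin{equation}
  H(v,\mu)=\{\,s\in\mathbb C:\ (1-v^2)\,|s|<(1+v^2)\re s+2\mu^2\,\}\,.
\end{equation}
For $v=0$ this is the usual parabola with apex $-\mu^2$. For $v>0$ it is bounded by a hyperbola with the same apex, and for $v\to1$ it exhausts the half-plane $\re s>-\mu^2$. The set $H(v,0)$ is the sector $|\arg s|<2\arctan v$. For $p=x+iy$ with real four-vectors $x,y$ one has $|p^2|\le x^2+y^2$ and $\re p^2=x^2-y^2$, and therefore
\begin{equation}\label{geom}
  y^2<v^2x^2+\mu^2\quad\Rightarrow\quad p^2\in H(v,\mu)\,.
\end{equation}

\paragraph{Assumptions.}
Let $0<v_0<1$ and $\mu_0>0$. We measure all quantities in units of a fixed scale and denote constants by $C$.
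\begin{itemize}
\item[(A1)] \emph{Quark.} $\sigma_v$ and $\sigma_s$ are holomorphic in $H(v_0,\mu_0)$, where they satisfy $|\sigma_v(s)|+|\sigma_s(s)|^2\le C/(1+|s|)$.
\item[(A2)] \emph{Interaction.} $\alpha$ is holomorphic in $H(v_0,0)$, with $|\alpha(s)|\le C/(1+|s|)^2$.
\item[(A3)] \emph{Diquarks.} There is no diquark pole in $H(v_0,2\mu_0)$.
\item[(A4)] \emph{Vertex.} For real $Q$, the operator $1-\mc L$ is invertible on bounded functions of real $p$.
\end{itemize}
The bound in (A2) is an ultraviolet regularisation. (A4) excludes meson poles at $Q^2\ge0$. To make (A3) precise, consider two quarks with real spatial momenta and energies on the straight contours
\begin{equation}\label{contour}
  \im p_j^4=u\cdot(v_0\,\bm p_j,\,\mu_0)\,,\qquad u\in\mathbb R^4,\quad|u|<1\,.
\end{equation}
By~\eqref{geom} their Bethe-Salpeter kernel is well defined there, and $p_d=p_1+p_2$ satisfies $p_d^2\in H(v_0,2\mu_0)$. We require that, for each $u$ and each fixed $p_d$, the homogeneous two-quark equation has no nonzero square-integrable solution. \ref{app} shows that its eigenvalues do not depend on the contour, so that tilting the contour creates no spurious poles.

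\paragraph{Main result.}
\emph{Assume (A1)--(A4), consider a baryon with $M<3\mu_0$, and let}
\begin{equation}\label{new}
  0\le Q^2<\frac{4\,(9\mu_0^2-M^2)}{1-v_0^2}\,.
\end{equation}
\emph{Then the following holds in Euclidean time and spatial momentum.}
\begin{itemize}
\item[(i)] \emph{The Faddeev kernels at $P_i$ and $P_f$ are bounded operators on the Hilbert spaces defined by~\eqref{weight}. The solutions in these spaces are precisely the boosted rest-frame solutions.}
\item[(ii)] \emph{The current, written in the form~\eqref{current-t}, converges absolutely.}
\item[(iii)] \emph{It is real-analytic in $|\bm Q|$ and equals~\eqref{current} at small $Q^2$. Hence it is the unique analytic continuation of that expression.}
\end{itemize}
\emph{If the assumptions hold for every $v_0<1$ with the same $\mu_0$, these statements hold for all $Q^2\ge0$.}

For $v_0\to0$ one recovers~\eqref{old}, with $m_P$ replaced by half the diquark mass if that is smaller. In the opposite limit the parabola mass plays no role, and only the real parts of the singularity locations matter.

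\subsection{Methodological overview}

\paragraph{Extrapolations and algebraic models.}
Yao, Binosi, Cui and Roberts~\cite{Yao} evaluate~\eqref{current} for $Q^2\lesssim4$~GeV$^2$, beyond which oscillations of the integrand spoil the accuracy. They continue the results with the Schlessinger point method and find a zero of $G_E^p$ at $8.86^{+1.93}_{-0.86}$~GeV$^2$. The same form factors underlie Ref.~\cite{Xu}. The three-body problem has also been treated with a contact interaction~\cite{Bai}. For two-body systems, Nakanishi representations give access to large $Q^2$, either as solutions with tree-level propagators~\cite{Carbonell} or as fits to Euclidean amplitudes~\cite{Chang}.

\paragraph{Moving frames and contour deformations.}
Meson amplitudes have been calculated in moving frames with real relative momenta~\cite{MT06,Jia}, which does not avoid the quark singularities. Two-body equations with poles in the integration domain have been solved using explicit pole representations~\cite{Bhagwat} and contour deformations~\cite{EDPS,EFS}, and Ref.~\cite{EDPS} proposes the latter for form factors at large $Q^2$.

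Three quarks pose an additional obstacle. Suppose we shift the energies by amounts $\eta_j=\im p_j^4$ that depend on the spatial momenta, with $\sum_j\eta_j=E$. At $\bm p_1=\bm P_i$ and $\bm p_2=\bm P_f$ the pair $(12)$, the incoming pair $(23)$ and the outgoing pair $(13)$ are all at rest. Staying below a diquark pole of mass $m_D$ in each of them requires $\eta_j+\eta_l<m_D$ for all pairs, and thus $2E<3m_D$. No such shift works at large $Q^2$. The weight~\eqref{weight} avoids this problem by treating the time orderings of the quarks separately.

\paragraph{Decay estimates.}
Our tools have well-known precedents. Exponential weights are due to Combes and Thomas~\cite{CT} and Agmon~\cite{Agmon}, and the invariance of eigenvalues under complex transformations underlies complex scaling~\cite{ABC}. Fredholm theory was applied to the two-body Bethe-Salpeter equation in Ref.~\cite{SZ}, and the passage to a connected three-body kernel is Faddeev's~\cite{Faddeev}. The analyticity of individual Feynman graphs with real masses is classical~\cite{Nakanishi}. We are not aware of an earlier result such as~\eqref{new} for the resummed three-body system.

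\section{Bound-state equations in Euclidean time}\label{sec:bse}

From now on we fix $0<v<v_0$ and $0<\mu<\mu_0$ such that~\eqref{new} still holds with $v$ and $\mu$ at the $Q^2$ of interest. We use the familiar device of treating a mass as an extra momentum component, and assign real four-vectors to a quark, a gluon, a pair and the baryon:
\begin{equation}
  \hat p=(v\bm p,\mu)\,,\qquad\hat k=(v\bm k,0)\,,\qquad\hat p_d=(v\bm p_d,2\mu)\,,\qquad\hat P=(v\bm P,3\mu)\,.
\end{equation}
They are conserved at every quark-gluon vertex. The kinematic condition becomes $E<|\hat P|$.

\subsection{Propagators and kernels}\label{sec:lines}

\paragraph{Decay in time.}
We define $S(t,\bm p)=\int\frac{dp^4}{2\pi}\,e^{ip^4t}S(p)$ and likewise $K(t,\bm k)$. Let us show that the norms
\begin{equation}\label{norms}
  \|S\|=\sup_{\bm p}\int dt\,e^{|\hat p||t|}\,|S(t,\bm p)|\,,\qquad
  \|K\|=\int_{\bm k}\,\sup_t\,e^{|\hat k||t|}\,|K(t,\bm k)|
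\end{equation}
are finite. Choose $v<v_1<v_0$ and $\mu<\mu_1<\mu_0$, and set $\omega_1=(v_1^2\bm p^2+\mu_1^2)^{1/2}$ and $x=\re p$. Around each point with $|\im p^4|\le\omega_1$, a complex ball of radius proportional to $1+|x|$ satisfies the condition in~\eqref{geom} for $v_0,\mu_0$. Thus (A1) and Cauchy's estimate give $|S|\le C/(1+|x|)$ and $|\partial S|\le C/(1+|x|)^2$.

Shifting the contour to $\im p^4=\pm\omega_1$, Plancherel's theorem yields
\begin{equation}
  \int dt\,(1+\lambda^2t^2)\,e^{2\omega_1|t|}\,|S(t,\bm p)|^2\le\frac C\lambda\,,\qquad\lambda=1+|\bm p|\,,
\end{equation}
and the Cauchy-Schwarz inequality turns this into
\begin{equation}\label{Sbound}
  \int dt\,e^{\omega_1|t|}\,|S(t,\bm p)|\le\frac C{1+|\bm p|}\,.
\end{equation}
For the kernel, take $\bm k\ne0$ and $|\im k^4|\le v_1|\bm k|$. Then $|k^2|\ge(1-v_1^2)\,x^2$ with $x=\re k$, so the transverse projector is bounded and $|K|\le C|x|^{-2}(1+|x|)^{-4}$. This is integrable over $\mathbb R^4$. Another contour shift therefore bounds $e^{v_1|\bm k||t|}|K(t,\bm k)|$ by an integrable function of $\bm k$.

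The estimates for $S$ hold uniformly for $S(p+\delta)$ with a small complex four-vector $\delta$. By Cauchy's formula, the shifted propagator is holomorphic in $\delta$ with respect to the norm~\eqref{norms}.

\paragraph{Cutoff versions.}
Let $\rho$ be smooth, with $0\le\rho\le1$, $\rho=1$ near the origin and support in $[-1,1]$. We define $S_R=\rho(t/R)\,S$ for $|\bm p|\le R$ and $K_R=\rho(t/R)\,K$ for $1/R\le|\bm k|\le R$, and set them to zero otherwise. Both have compact support, $K_R$ is bounded, and $S_R$ is square integrable in $t$ uniformly in $\bm p$.

For $R\to\infty$ they converge to $S$ and $K$ in the norms~\eqref{norms}. For $S$ this follows from~\eqref{Sbound} and $\inf(\omega_1-|\hat p|)>0$, and for $K$ from $v_1>v$ and dominated convergence. In momentum space $\rho$ acts as an approximate identity, so $K_R\to K$ also holds in $L^1(\mathbb R^4)$.

\subsection{Two-quark scattering matrix}\label{sec:pair}

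\paragraph{Weighted norms.}
Fix $\bm p_d$ and let $z=(t_1,t_2,\bm p_1,\bm p_2)$ with $\bm p_1+\bm p_2=\bm p_d$. With $\bm p_1'=\bm p_1-\bm k$ and $\bm p_2'=\bm p_2+\bm k$, the two-quark kernel reads
\begin{equation}\label{Kt}
  (\mc Kf)(z)=\int_{\bm k}K(t_1-t_2,\bm k)\int dt_1'\,dt_2'\;S(t_1-t_1',\bm p_1')\otimes S(t_2-t_2',\bm p_2')\,f(z')\,.
\end{equation}
We abbreviate $\theta_t=\theta(t-\tau)$ and define the flow through the time slice $\tau$, together with a distance:
\begin{equation}\label{flow}
  W_z(\tau)=\sum_j\theta_{t_j}\,\hat p_j\,,\qquad d(z,z')=\int d\tau\,|W_z(\tau)-W_{z'}(\tau)|\,.
\end{equation}
A \emph{weight} is a real function with $|\varphi(z)-\varphi(z')|\le d(z,z')$. The operators on $L^2$ for which
\begin{equation}
  \|A\|_d=\sup_\varphi\,\|e^\varphi Ae^{-\varphi}\|
\end{equation}
is finite form a Banach algebra. It suffices to take the supremum over bounded weights, since a weight truncated at $\pm N$ is again a weight. Letting $N\to\infty$, such an operator extends with the same bound to every space $e^{-\varphi}L^2$.

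We will repeatedly use one elementary fact. If an operator defined on functions of compact support is bounded in two weighted $L^2$ norms, its two extensions agree on the intersection of the spaces. Indeed, the restrictions of a function to growing compact sets converge in both norms.

The difference of the flows in~\eqref{Kt} is $(\theta_{t_1}-\theta_{t_2})\,\hat k+\sum_j(\theta_{t_j}-\theta_{t_j'})\,\hat p_j'$, and therefore
\begin{equation}
  d(z,z')\le|\hat k|\,|t_1-t_2|+|\hat p_1'|\,|t_1-t_1'|+|\hat p_2'|\,|t_2-t_2'|\,.
\end{equation}
Each term is absorbed by one of the exponentials in~\eqref{norms}, and Young's inequality gives
\begin{equation}\label{Kd}
  \|\mc K\|_d\le\|K\|\,\|S\|^2 .
\end{equation}

\paragraph{Resummation.}
We now prove that $\mc R=(1-\mc K)^{-1}$ exists and satisfies
\begin{equation}\label{Rd}
  \sup_{\bm p_d}\|\mc R\|_d<\infty\,.
\end{equation}
One of the two quarks always has $|\bm p_j'|\ge|\bm p_d|/2$. Hence~\eqref{Sbound} gives $\|\mc K\|_d\le C/(1+|\bm p_d|)$, and for large $|\bm p_d|$ the Neumann series settles the matter. It remains to treat a compact set of $\bm p_d$, which takes three steps.

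(i) \emph{Linear weights.} Choose $\epsilon>0$ such that $(1+\epsilon)v<v_0$ and $(1+\epsilon)\mu<\mu_0$, and let
\begin{equation}
  \ell_y(z)=y\sum_jt_j\,\frac{\hat p_j\cdot\hat p_d}{|\hat p_d|^2}\,,\qquad|y|\le(1+\epsilon)\,|\hat p_d|\,.
\end{equation}
After a Fourier transform, $e^{\ell_y}\mc Ke^{-\ell_y}$ becomes the family of Bethe-Salpeter kernels with $p_d^4=X+iy$, $X\in\mathbb R$, on a contour of the form~\eqref{contour}. Each of them is a convolution with an integrable function times a multiplication by a function vanishing at infinity, and is thus compact. By (A3) none has the eigenvalue one. They are norm continuous in $(\bm p_d,X,y)$ and vanish uniformly for $|X|\to\infty$. Therefore $1-e^{\ell_y}\mc Ke^{-\ell_y}$ has a uniformly bounded inverse $\mc R_y$, and in particular $\mc R=\mc R_0$ exists.

The family $\mc R_y$ extends holomorphically to complex $y$ in the corresponding strip, where an imaginary part of $y$ acts as a unitary conjugation. Matrix elements of $e^{-\ell_y}\mc R_y\,e^{\ell_y}$ between functions of compact support are thus holomorphic and independent of $\im y$, hence constant. This shows that $\|e^{\ell_y}\mc Re^{-\ell_y}\|\le C$.

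(ii) \emph{Compact pairs.} Let $\chi$ project on the region $|t_1-t_2|\le r$, $|\bm p_j|\le r$ for some $r$. In this region
\begin{equation}
  \ell_y(z)=y\,t_1+\mc O(1)\,,\qquad d(z,z')\le|\hat p_d|\,|t_1-t_1'|+\mc O(1)\,.
\end{equation}
Split $\chi=\sum_n\chi_n$ according to $n\le t_1<n+1$. Step (i) with $y=\pm(1+\epsilon)|\hat p_d|$ gives, for every weight,
\begin{equation}
  \|e^\varphi\chi_n\mc R\,\chi_m\,e^{-\varphi}\|\le C\,e^{|\hat p_d||n-m|}\,e^{-(1+\epsilon)|\hat p_d||n-m|}\,.
\end{equation}
This is summable in $n-m$ because $|\hat p_d|\ge2\mu$. Hence $\|\chi\mc R\chi\|_d\le C$.

(iii) \emph{Remainder.} Write $\mc K=A+B$, where $B$ is built from $K_R$ and $S_R$. By~\eqref{Kd} we can choose $R$ such that $\|A\|_d\le\tfrac12$, and then $r$ such that $B=\chi B\chi$. With $\mc R_A=(1-A)^{-1}$, two applications of the resolvent identity give
\begin{equation}
  \mc R=\mc R_A+\mc R_AB\,\mc R_A+\mc R_AB\,(\chi\mc R\chi)\,B\,\mc R_A\,.
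\end{equation}
All factors on the right are uniformly bounded in $\|\cdot\|_d$, which proves~\eqref{Rd}.

Finally, let $\mc K(\delta)$ be the kernel with propagators $S(p_j+\delta_j)$. It is holomorphic in the norm $\|\cdot\|_d$. A Neumann series around $\delta=0$ shows that the same is true for $(1-\mc K(\delta))^{-1}$, for small $\delta$ and uniformly in $\bm p_d$.

\medskip
\underline{\it Summary:} In the absence of diquark poles inside the hyperbola, the full ladder sum is bounded for the same weights as a single gluon exchange. The coupling does not have to be small.

\subsection{Baryons in a moving frame}\label{sec:moving}

\paragraph{Hilbert space.}
At $P=(\bm P,iE)$ the amplitude depends on three times and on three spatial momenta with sum $\bm P$. It acquires a factor $e^{-ET}$ if all times are shifted by $T$. For $0<E<|\hat P|$ we use the flow~\eqref{flow} of all three quarks to define
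\begin{equation}\label{weight}
  \varphi(z)=\int d\tau\,\big[\,g(W_z(\tau))-E\,\theta(-\tau)\,\big]\,,\qquad g(W)=\min\,(|W|,E)\,.
\end{equation}
For the ordering $t_1\ge t_2\ge t_3$, for example,
\begin{equation}
  \varphi=E\,t_3+g(\hat p_1+\hat p_2)\,(t_2-t_3)+g(\hat p_1)\,(t_1-t_2)\,.
\end{equation}
The product $e^\varphi\,\Gamma$ is invariant under time translations. We denote by $\mc H_P$ the space where it is square integrable with any one of the times set to zero.

If $E\le3\mu$ we may also choose $g(W)=EW^4/(3\mu)$. This gives $\varphi=E\bar t$, where $\bar t$ is the average of the three times. By Plancherel's theorem the resulting space $\mc H_P^0$ is the usual one of square-integrable functions of real relative momenta. In both cases $|g(W)-g(W')|\le|W-W'|$ and $|\varphi-E\bar t|\le E\max|t_j-t_l|$, and what follows applies to both spaces.

\paragraph{Connected kernel.}
With the spectator's time and momentum held fixed, $\varphi$ is a weight for the remaining pair. By~\eqref{Kd} and~\eqref{Rd}, the operators $\mc K_j$, $\mc R_j=(1-\mc K_j)^{-1}$ and $\mc T_j=\mc R_j\mc K_j$ are therefore bounded on $\mc H_P$. The Faddeev equation is then equivalent to
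\begin{equation}
  \Gamma^{(j)}=\sum_l\mc F_{jl}\,\Gamma^{(l)},\qquad\mc F_{jl}=(1-\delta_{jl})\,\mc T_j\,,
\end{equation}
for the components $\Gamma^{(j)}=\mc K_j\Gamma$.

The entries of $\mc F^2$ are sums of terms $\mc R_j\mc K_j\mc K_l\mc R_l$ with $j\ne l$. Suppressing spatial momenta and the order of Dirac matrices, $\mc K_3\mc K_1$ has the integral kernel
\begin{equation}
  K(t_1-t_2)\,S(t_1-t_1')\,S(t_3-t_3')\int ds\,S(t_2-s)\,K(s-t_3)\,S(s-t_2')\,,
\end{equation}
and the two gluon momenta are $\bm p_1-\bm p_1'$ and $\bm p_3'-\bm p_3$. If we insert $K_R$ and $S_R$, the $s$ integral is bounded and the kernel is square integrable, with compact support in all momenta and time differences. Thus $\mc K_j\mc K_l$ is a norm limit of Hilbert-Schmidt operators, and $\mc F^2$ is compact. The resolvent $(\nu-\mc F)^{-1}$ of an operator with compact square is meromorphic for $\nu\ne0$, and its spectral projections there have finite rank~\cite{DS}. The same holds for $\mc F(\delta)$, built from shifted propagators.

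\paragraph{Test functions.}
To compare different frames we use triples $a,b$ of functions of the form
\begin{equation}
  \text{polynomial}\,(p_1,p_2,p_3)\times\exp\,(-p_1^2-p_2^2-p_3^2)
\end{equation}
with the appropriate Dirac indices. A complex rotation $\Lambda$ maps this class onto itself, where we let it act on the indices of $a$ and $b$ in mutually dual representations. At fixed $P$, their time-momentum representations are $e^{-E\bar t}$ times Hermite functions of the relative variables, so they belong to $\mc H_P$. The bilinear pairing $(a,\Gamma)=\int_{q_1}\int_{q_2}a\,\Gamma$, evaluated in the same representation, is continuous on $\mc H_P$.

These pairings determine $\Gamma$, and the test functions are dense. Both statements follow from the usual completeness argument for Hermite functions. An exponentially weighted $L^2$ function times a Gaussian has an entire Fourier transform, so it is zero if all its moments vanish.

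\paragraph{Analytic dependence on the frame.}
Let $P(\zeta)=\Lambda_\zeta P_0=(M\sinh\zeta\;\bm e_3,\,iM\cosh\zeta)$. The condition $E<|\hat P|$ defines an open interval $I$ of real rapidities around zero. On $I$ we consider
\begin{equation}
  m_n(\zeta)=\big(\Lambda_\zeta a,\ \mc F_{P(\zeta)}^n\,\Lambda_\zeta b\big)\,.
\end{equation}
Since extensions agree on intersections, $m_n$ does not depend on the weighted space in which it is calculated.

Fix $\zeta_\ast\in I$ and distribute $P(\zeta)-P(\zeta_\ast)=\sum_j\delta_j$ over the quarks in any fixed proportion. Replacing $p_j\to p_j+\delta_j$ in the propagators and test functions gives operators and vectors on the \emph{fixed} space $\mc H_{P(\zeta_\ast)}$, which are holomorphic for complex $\zeta$ near $\zeta_\ast$. For real $\bm\delta_j$ this replacement is implemented by
\begin{equation}\label{U}
  (U_\delta\Gamma)(t,\bm p)=e^{-i\sum_j\delta_j^4t_j}\,\Gamma(t,\bm p+\bm\delta)\,,\qquad\mc T_j(\delta)=U_\delta\,\mc T_j\,U_\delta^{-1}.
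\end{equation}
For real $\delta_j^4$ the second relation is a unitary equivalence on the unweighted two-quark space. It extends to complex $\delta_j^4$ by analytic continuation of matrix elements between functions of compact support. For real $\zeta$ the holomorphic expression therefore reproduces $m_n(\zeta)$, so that $m_n$ is real-analytic on $I$.

Now take $\zeta_\ast=0$, equal $\delta_j$ and the space $\mc H^0_{P_0}$, which is available because $M<3\mu$. Here $\mc F(\delta)$ is the usual Faddeev kernel with $p_j=q_j+P(\zeta)/3$ and real $q_j$. For imaginary $\zeta$ the transformation $\Lambda_\zeta$ is a real rotation, which can be absorbed into the $q_j$. Hence $m_n$ is constant for small imaginary $\zeta$, and by analyticity
\begin{equation}\label{mconst}
  m_n(\zeta)=m_n(0)\qquad\text{for all }\zeta\in I\,.
\end{equation}

\paragraph{Boosted amplitudes.}
The $m_n$ are the expansion coefficients of the resolvent at large $\nu$. By~\eqref{mconst}, the meromorphic functions $(\Lambda_\zeta a,(\nu-\mc F_{P(\zeta)})^{-1}\Lambda_\zeta b)$ are independent of $\zeta$. The same is then true for the nonzero spectrum of $\mc F$, and for the matrix elements of $\Pi_\zeta$ and $\mc F\,\Pi_\zeta$, where $\Pi_\zeta$ is the spectral projection at $\nu=1$.

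Let $\Gamma_0$ be the triple of components of a rest-frame solution. Since $\Pi_0$ has finite rank and the test functions are dense, $\Gamma_0=\Pi_0b$ for some $b$. We define
\begin{equation}\label{boost}
  \Gamma_\zeta=\Pi_\zeta\,\Lambda_\zeta b\qquad\Rightarrow\qquad(\Lambda_\zeta a,\Gamma_\zeta)=(a,\Gamma_0)\quad\text{for all }a\,.
\end{equation}
The relation on the right determines $\Gamma_\zeta$ uniquely and identifies it as the boost of $\Gamma_0$, with the same permutation symmetry. Moreover, $(\Lambda_\zeta a,(1-\mc F)\Gamma_\zeta)=(a,(1-\mc F)\Gamma_0)=0$, so $\Gamma_\zeta$ solves the Faddeev equation in $\mc H_{P(\zeta)}$. Exchanging the two frames shows that every solution arises in this way. This proves statement~(i).

Two further properties will be needed. If $E<3\mu$, uniqueness implies that $\Gamma_\zeta$ also lies in $\mc H^0_{P(\zeta)}$, where it is the usual moving-frame amplitude. Secondly, $\Pi_\zeta$ is an integral of the resolvent over a fixed circle. Hence $U_\delta\Gamma_\zeta$ extends to a holomorphic function of $\zeta$ near any $\zeta_\ast\in I$, with values in $\mc H_{P(\zeta_\ast)}$.

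\medskip
\underline{\it Summary:} As long as $E<|\hat P|$, the Faddeev equation can be posed directly in the moving frame. It has the same solutions as in the rest frame and no others, and they decay in the relative times according to~\eqref{weight}.

\section{Current matrix elements}\label{sec:current}

\subsection{Quark-photon vertex}

For $Q=(\bm Q,0)$ the vertex depends on the time difference $t$ of its quark legs. We claim that
\begin{equation}\label{Vnorm}
  \|V\|=\sup_{\bm p}\int dt\,e^{w(\bm p)|t|}\,|V(t,\bm p)|<\infty\,,\qquad w(\bm p)=\min\big(|\hat p|,\,|\hat p+\hat Q|\big)\,,
\end{equation}
where $\hat Q=(v\bm Q,0)$ and the term $Z_2\,i\gamma^\mu\delta(t)$ is included. Call the corresponding space $\mc X$. In momentum space it is contained in the space $L^\infty$ of bounded functions. Since $w(\bm p)\le w(\bm p-\bm k)+|\hat k|$, the operator $\mc L$ is bounded on $\mc X$ by $\|K\|\,\|S\|^2$. On $L^\infty$ the same bound holds with the $L^1(\mathbb R^4)$ norm of $K$.

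As before we write $\mc L=A+B$, with $B$ built from $K_R$ and $S_R$, and choose $R$ such that $A$ has norm below $\tfrac12$ on both spaces. For $f\in L^\infty$ the product $S_RfS_R$ is square integrable in $p^4$, and hence in $t$, uniformly in $\bm p$. The factor $K_R$ is bounded, and the result has compact support in $t$ and $\bm p$. Thus $B$ is bounded from $L^\infty$ to $\mc X$. The bounded solution of~\eqref{vertex}, which exists by (A4), satisfies
\begin{equation}
  V^\mu=(1-A)^{-1}\,(Z_2\,i\gamma^\mu+BV^\mu)\in\mc X\,,
\end{equation}
which proves~\eqref{Vnorm}.

If we shift the two propagators by small complex momenta, (A4) gives a solution that is holomorphic in $L^\infty$. Absorbing the change of $\mc L$ into $A$, the same formula shows that it is also holomorphic in $\mc X$. A common energy shift $\delta^4$ multiplies $V$ by $e^{-i\delta^4t}$. This follows from uniqueness for real $\delta^4$ and from analyticity otherwise.

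\subsection{Elastic and transition form factors}

\paragraph{Convergence.}
With $\Gamma_i'=(1-\mc K_3)\Gamma_i\in\mc H_{P_i}$, the time-momentum form of~\eqref{current} is
\begin{equation}\label{current-t}
\begin{split}
  J^\mu=\int_{\bm p_1}\!\int_{\bm p_2}\!\int d[t]\;&\bar\Gamma_f(z)\,\Big[S(t_1-t_1',\bm p_1)\otimes S(t_2-t_2',\bm p_2)\\
  &\otimes S(t_3-s,\bm p_3+\bm Q)\,V^\mu(s-s',\bm p_3)\,S(s'-t_3',\bm p_3)\Big]\,\Gamma_i'(z')\,.
\end{split}
\end{equation}
The integrand is invariant under time translations, and $d[t]$ extends over seven of the eight times.

The conjugate amplitude follows from $\Gamma$ by reversing all momenta and applying constant matrices~\cite{Review}. The reversal is itself a rotation, and outgoing legs are Fourier transformed with the opposite sign. Hence $\bar\Gamma(t,\bm p)$ is a constant linear transform of $\Gamma(-t,\bm p)$. It is square integrable with the reflected weight $\bar\varphi$, and
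\begin{equation}
  \varphi(z')+\bar\varphi(z)=\int d\tau\,\big[\,g(W)+g(\bar W)-E\,\big]\,,\qquad
  W=\sum_j\theta_{t_j'}\,\hat p_j^{\,i}\,,\qquad\bar W=\sum_j(1-\theta_{t_j})\,\hat p_j^{\,f}.
\end{equation}
The incoming and outgoing vectors differ only for the struck quark, where $\hat p_3^{\,f}=\hat p_3^{\,i}+\hat Q$.

To the four propagators and the vertex we assign the flows
\begin{equation}\label{lineflows}
  (\theta_{t_j}-\theta_{t_j'})\,\hat p_j\quad(j=1,2)\,,\qquad
  (\theta_{t_3}-\theta_s)\,\hat p_3^{\,f},\qquad
  (\theta_{s'}-\theta_{t_3'})\,\hat p_3^{\,i},\qquad
  (\theta_s-\theta_{s'})\,\hat p_3^{\,\ast},
\end{equation}
where $\hat p_3^{\,\ast}$ is the shorter of $\hat p_3^{\,i}$ and $\hat p_3^{\,f}$. Call them $W_1,\dots,W_5$. The sum of all flows telescopes:
\begin{equation}
  W+\bar W+\sum_nW_n=\hat p_1+\hat p_2+\theta_\sigma\,\hat p_3^{\,i}+(1-\theta_\sigma)\,\hat p_3^{\,f},
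\end{equation}
where $\sigma=s$ if $\hat p_3^{\,\ast}=\hat p_3^{\,i}$ and $\sigma=s'$ otherwise. On every time slice the right-hand side is $\hat P_i$ or $\hat P_f$, and both are longer than $E$. Therefore
\begin{equation}\label{slice}
  g(W)+g(\bar W)+\sum_n|W_n|\ge E\,.
\end{equation}
Indeed, this is trivial if one of the first two terms equals $E$, and otherwise it is the triangle inequality.

Integrating~\eqref{slice} over $\tau$ shows that $e^{-\varphi-\bar\varphi}$ is at most the product of the five exponentials in~\eqref{norms} and~\eqref{Vnorm}. Young's inequality in the times and the Cauchy-Schwarz inequality in the momenta then bound the integral of the modulus in~\eqref{current-t} by
\begin{equation}\label{Jbound}
  C\,\|\Gamma_f\|_{\mc H_{P_f}}\,\|S\|^4\,\|V\|\,\|\Gamma_i'\|_{\mc H_{P_i}}<\infty\,.
\end{equation}
This proves statement~(ii).

\paragraph{Analyticity.}
Write $P_{f,i}=P(\pm\zeta)$, so that $\bm Q=2M\sinh\zeta\;\bm e_3$. Near any $\zeta_\ast\in I$ we route the changes of $P_i$ and $P_f$ entirely through the struck quark, that is, $\delta_1=\delta_2=0$. The phase factors from~\eqref{U} cancel against those of the struck quark line and leave the integrand unchanged. The amplitudes, the propagators and the vertex are now holomorphic functions of $\zeta$ in fixed Banach spaces. By~\eqref{Jbound} the current is a bounded multilinear form on these spaces, so $J^\mu$ is real-analytic on $I$.

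For small $\zeta$ we have $E<3\mu$, and the amplitudes lie in $\mc H_P^0$. The propagators and the vertex remain integrable in time after multiplication by $e^{Et/3}$. Parseval's identity then turns~\eqref{current-t} into~\eqref{current} with real relative momenta. This proves statement~(iii) and completes the proof of the main result. Identities that hold at small $Q^2$, such as current conservation, extend to the whole range by analyticity.

\paragraph{Other currents.}
The tree-level vertex entered only as a constant matrix, so the result also holds for flavour-nonsinglet axialvector and pseudoscalar currents. For a transition between two baryons with $M_i\le M_f<3\mu_0$ we take
\begin{equation}
  P_{f,i}=\Big(\pm\sqrt{E^2-M_{f,i}^2}\;\bm e_3,\ iE\Big)\,,\qquad E>M_f\,.
\end{equation}
The proof only used that both energies are equal and below $|\hat P_{f,i}|$. It therefore gives the analytic continuation in $E$ from the region $E<3\mu_0$ to $(1-v_0^2)E^2+v_0^2M_f^2<9\mu_0^2$. For $v_0\to1$ this covers all $Q^2>M_f^2-M_i^2$.

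\medskip
\underline{\it Summary:} Every time slice through the current diagram carries the spatial momentum of one of the two baryons. The lines crossing it decay fast enough to compensate for the baryon's energy.

\section{Applications}\label{sec:appl}

\paragraph{An explicit example.}
The proof used only covariance and the bounds on $S$ and $K$, so it also applies to scalar particles with a scalar current. Take $S=1/(p^2+m^2)$ and $K=c\,e^{-k^2/\omega^2}$ with $c>0$ in both two-body channels. Let $0<m_D<2m$ be the mass of the lowest two-body state, so that the leading Bethe-Salpeter eigenvalue satisfies $\lambda_0(p_d^2)<1$ for real $p_d^2>-m_D^2$. Choose any $\mu_0<m_D/2$ and $v_0<1$. Then (A1) and (A2) are immediate.

Both $S(t,\bm p)$ and $K(t,\bm k)$ are positive. On any contour~\eqref{contour}, the kernel at $p_d^4=X+iy$ is therefore dominated in modulus by the one at $X=0$. By \ref{app} the latter has spectral radius $\lambda_0(\bm p_d^2-y^2)<1$, which proves (A3). The operator $\mc L$ is the two-body kernel at $p_d=Q$. It is compact on bounded functions by the Arzel\`a-Ascoli theorem, and its bounded eigenfunctions with nonzero eigenvalue are square integrable. Hence $\lambda_0(Q^2)<1$ proves (A4).

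In this model, Eq.~\eqref{current-t} thus gives the form factor of any three-body state with $M<3m_D/2$ for all $Q^2\ge0$. With real relative momenta the two-body pole is reached at $Q^2=9m_D^2-4M^2$.

\paragraph{Nucleon.}
For $M=0.94$~GeV the entire spacelike axis is covered if the assumptions hold in half-planes slightly larger than
\begin{equation}
  \re p^2\ge-\frac{M^2}9\approx-0.10\ \text{GeV}^2,\qquad\re p_d^2\ge-\frac{4M^2}9\approx-0.39\ \text{GeV}^2 .
\end{equation}
The Maris-Tandy~\cite{MT} and Qin-Chang~\cite{QC} interactions satisfy (A2) for every $v_0<1$ once their ultraviolet terms carry a regulator $(1+k^2/\Lambda_\text{UV}^2)^{-2}$. Their Gaussian terms decay in every sector $H(v_0,0)$, and the argument $e^2-1+(1+s/\Lambda_\text{QCD}^2)^2$ of the logarithm avoids $(-\infty,1]$ for $\re s\ge0$.

For the infrared part of the Maris-Tandy interaction, Dorkin et al.~\cite{Dorkin} find numerically that the quark propagator is analytic for $\re p^2>0$. Of the light-quark poles they tabulate, those closest to the imaginary axis lie at $(-0.259\pm0.196\,i)$~GeV$^2$ and $(-0.242\pm2.60\,i)$~GeV$^2$; see also Ref.~\cite{Windisch}. The first pair gives $m_P=0.54$~GeV, which limits~\eqref{old} to $7$~GeV$^2$, whereas both pairs are well outside the required half-plane. The same is true for a scalar diquark with the typical rainbow-ladder mass of $0.8$~GeV~\cite{Review}.

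These numbers come from different parameter sets and do not amount to a verification. We have not proved the bound in (A1) for a solution of the gap equation, and we know of no search for diquark poles at complex $p_d^2$. Given (A1) and (A2), however, testing (A3) is a two-body problem on a bounded set of $p_d$, because the kernel is small outside of it. For orientation, $\mu_0=0.4$~GeV and $v_0^2=0.86$ would give access to $Q^2<15.9$~GeV$^2$, which includes the zero of $G_E^p$ predicted in Ref.~\cite{Yao}.

\section{Outlook}\label{sec:outlook}

The upper limit on $Q^2$ in three-body form factor calculations is tied to the use of real relative momenta. Under assumptions on the quark propagator and the two-body systems alone, the same equations define the form factors on the whole spacelike axis through convergent integrals.

The next step is a numerical implementation, beginning with a test of (A3). The moving-frame amplitude depends on two relative times and five spatial variables, compared to five invariants in the rest frame, so the cost will be considerable. In return one could check the existing extrapolations directly.

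On the analytic side, our conditions are sufficient but we do not claim that they are necessary. The requirement $M<3\mu_0$ restricts the result to light states. For the $\Delta$ one would need a version of (A3) that involves only isovector diquarks. We have also kept the ultraviolet regulator fixed and have not treated kernels beyond rainbow-ladder. Since the inequality~\eqref{slice} rests only on the conservation of spatial momentum and quark number, we expect it to be useful in those cases as well.

\appendix

\section{Contour independence of diquark poles}\label{app}

At fixed $p_d$, the contours~\eqref{contour} have the form $p_{1,2}=p_d/2\pm Gq$ with $q\in\mathbb R^4$ and $Gq=(\bm q,\,q^4+iv_0\,\bm u\cdot\bm q)$. The two-quark kernel is
\begin{equation}
  \det G\;K\big(G(q-q')\big)\;S(p_d/2+Gq')\otimes S(p_d/2-Gq')\,.
\end{equation}
Since $|u|<1$, the estimates of Sec.~\ref{sec:lines} make this a compact operator on $L^2(\mathbb R^4)$ that is holomorphic in $(G,p_d)$ in a complex neighbourhood of each such contour.

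For real $G'$ near the identity, $G\to GG'$ is a change of variables and preserves the spectrum. The power sums of the eigenvalues in a small disc around a nonzero eigenvalue are holomorphic in $G'$. They are constant for real $G'$ and hence also for complex $G'$, so the nonzero eigenvalues are locally independent of $G$. The allowed $u$ at fixed $p_d$ form a convex set, and therefore all contours give the same nonzero eigenvalues.

By covariance, a complex rotation $(G,p_d)\to(\Lambda G,\Lambda p_d)$ only conjugates the kernel with a constant matrix. Nearby nonzero vectors with the same square are related by a complex rotation close to the identity. Hence the eigenvalues are constant along every path of allowed $p_d$ with fixed $p_d^2$, where $p_d=0$ is included by continuity.

For $p_d=(\bm p_d,iy)$ the allowed region is $(1-v_0^2)\,\bm p_d^2<p_d^2+4\mu_0^2$. Lowering $|\bm p_d|$ at fixed $p_d^2$ stays inside it and ends in the rest frame or at a real momentum. There the eigenvalues are those of the usual diquark equation.

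\end{document}
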